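\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\tin}{_{t\in[0,1]}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\matr}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\spf}{\mathsf{sf}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the spectral flow formula\\ for Dirac operators on planar domains}
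\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is a formula of M.~Prokhorova \cite{P1} for Dirac type operators on a disk $X$ with $m-1$ holes.
Taken with a self-adjoint elliptic local boundary condition, such an operator has discrete real spectrum.
Let its zero order term vary until the operator becomes conjugate to the initial one by a function $\mu\colon X\to U(1)$.
The spectrum then returns to itself, but possibly shifted by several positions.
The size of the shift is the spectral flow.

The boundary condition is described by an invertible Hermitian matrix function $B$ on $\p X$.
The main result of \cite{P1}, its Theorem 3, says that the spectral flow equals
\[
c_m\sum_{j=1}^m b_j\mu_j .
\]
Here $b_j$ counts the negative eigenvalues of $B$ on the $j$-th boundary circle, $\mu_j$ is the degree of $\mu$ on that circle, and the integer $c_m$ depends only on $m$.
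It was shown in \cite{P1} that $c_2=1$, and by Katsnelson and Nazaikinskii \cite{KN} that $c_m=1$ for every $m$.
We give a short elementary proof of the theorem in its full generality, including the value $c_m=1$.

The idea is as follows.
If $B$ is the identity matrix $I$, then a mass term keeps all eigenvalues away from zero, and there is no spectral flow.
For general $B$, place next to $X$ a separate copy $C$ of a collar of $\p X$, and give $C$ the boundary condition $I$.
This adds nothing to the spectral flow.
Now rotate functions on $X$ and functions on $C$ into each other, by an angle which grows from $0$ inside to $\pi/2$ on $\p X$.
The rotation changes the operator only by a bounded term, but it \emph{exchanges the two boundary conditions}.
After the exchange it is $X$ that contributes nothing.
What remains is $m$ separate annuli, and on each of them a linear deformation leads to an operator whose spectrum can be read off from Fourier series.

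Several proofs are already known.
The original one \cite{P1} shows that the spectral flow is bilinear in the boundary data and invariant under permutations of the boundary circles, and then applies Schur's lemma.
It relies on unique continuation and on a continuity theorem of Booss-Bavnbek, Lesch and Zhu \cite[Theorem 7.16]{BLZ}.
Katsnelson and Nazaikinskii \cite{KN} identify the spectral flow with the index of a boundary problem on $X\times S^1$, and reduce to an annulus by the locality principle for the index.
Gorokhovsky and Lesch \cite{GL} deform the problem to a product near the boundary, again using \cite{BLZ}, and then evaluate Getzler's formula by means of heat kernel asymptotics.
Prokhorova's second proof \cite{P2} combines a $K$-theoretic uniqueness theorem with cutting the surface and deforming the transmission condition on the cut.
Ivanov \cite{I} treats families of Dirac-like problems by boundary triplets and the Calder\'on projector.
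The later works all prove more general theorems.
For the theorem of \cite{P1} none of the tools just listed is needed.
Beyond textbook facts, we quote only that the spectral flow is well defined and homotopy invariant.

The individual ingredients of our proof have predecessors.
The rotation is the device used by Bunke \cite{Bu} for the relative index theorem.
Reduction to annuli occurs in \cite{KN,P2}, which are the proofs closest to ours in outline; a splitting formula for the spectral flow of Callias operators is given by Shi \cite{Sh}.
The vanishing for definite $B$ and the model problem on the annulus come from \cite{P1}.
The use of a mass term in place of unique continuation comes from \cite{GL}.
Our contribution is to apply the rotation to the boundary conditions, and to observe that this leaves only elementary steps, all of which are proved below.

Part \ref{part:1} contains the statement and the computation for the model annulus.
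Part \ref{part:2} reduces the general case to this model; its core is Sections \ref{sec:vanish}--\ref{sec:end}.

\part{The spectral flow formula}\label{part:1}

\section{The spectral flow}\label{sec:sf}

We consider self-adjoint operators with compact resolvent on a Hilbert space.
A family $(A_t)$ of them is called \emph{continuous} if $(A_t+i)\inv$ is norm continuous.
Adding a norm continuous family $(Q_t)$ of bounded self-adjoint operators preserves continuity, since
\[
(A+Q+i)\inv=(A+i)\inv\bigl(1+Q(A+i)\inv\bigr)\inv .
\]

Given a continuous path $(A_t)\tin$, choose $0=t_0<\dots<t_l=1$ and $\varepsilon_k>0$ so that $\pm\varepsilon_k$ are not eigenvalues of $A_t$ for $t\in[t_{k-1},t_k]$.
Let $\nu_k(t)$ be the number of eigenvalues of $A_t$ in $[0,\varepsilon_k)$, with multiplicities.
The spectral flow is
\[
\spf(A_t)=\sum_{k=1}^l\bigl(\nu_k(t_k)-\nu_k(t_{k-1})\bigr).
\]
This integer is independent of the choices and is invariant under homotopies with fixed endpoints \cite[Section 2]{BLP}.
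It is clear from the formula that it depends only on the eigenvalues, vanishes for paths of invertible operators, changes sign when the path is reversed, and is additive under concatenations and direct sums.

\section{Dirac type operators}\label{sec:dirac}

Let $X$ be a compact planar domain with smooth boundary circles $\p X_1,\dots,\p X_m$ and an arbitrary Riemannian metric $g$.
We orient $\p X$ so that the outward normal, followed by the positive tangent vector, is a positive frame.
Our operators act on columns $u=(u^+,u^-)$ with $u^\pm\colon X\to\CC^N$.
We put
\[
\sigma_1=\matr{0&I\\ I&0},\qquad \sigma_2=\matr{0&-iI\\ iI&0},\qquad \sigma_3=\matr{I&0\\ 0&-I},
\]
where $I=I_N$ is the identity matrix.

A \emph{Dirac type operator} is a formally self-adjoint operator in $L^2(X,g;\CC^{2N})$ with smooth coefficients, of the form
\begin{equation}\label{eq:D}
D=-i\matr{0&\bar Z\\ Z&0}+\text{(a term of order zero)},
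\end{equation}
where $Z$ is a complex vector field such that $(\Re Z,\Im Z)$ is a positive frame at every point.
This is the class considered in \cite{P1}: the fields $\Re Z$ and $\Im Z$ are the columns of the matrix $\Phi\colon X\to\mathrm{GL}^+(2,\R)$ used there.
The symbol of $D$ at a real covector $\xi$ is $\rho(\xi)=\xi(\Re Z)\sigma_1+\xi(\Im Z)\sigma_2$.

Let $B$ be a smooth function on $\p X$ whose values are invertible Hermitian $N\times N$ matrices.
Let $n$ be the outward unit conormal and $n'=n(Z)$; this complex function has no zeros.
The boundary condition is
\begin{equation}\label{eq:bc}
in'u^+=Bu^-\quad\text{on }\p X.
\end{equation}
We write $(D,B)$ for the operator $D$ acting on those functions in the Sobolev space $H^1$ that satisfy \eqref{eq:bc}.
It is self-adjoint, has compact resolvent, and is the closure of its restriction to smooth functions (Lemma \ref{lem:sa} below).
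All these definitions make sense on any compact oriented surface with boundary, connected or not, and we will also use them on collars.

\begin{thm}[\cite{P1,KN}]\label{thm:main}
Let $D$ and $B$ be as above, and let $\mu\colon X\to U(1)$ be smooth.
Let $Q_t(x)$ be Hermitian $2N\times2N$ matrices, continuous in $(t,x)\in[0,1]\times X$ and smooth in $x$, with $D+Q_1=\mu(D+Q_0)\mu\inv$.
Then
\[
\spf(D+Q_t,B)\tin=\sum_{j=1}^m b_j\mu_j,
\]
where $b_j$ is the total multiplicity of the negative eigenvalues of $B$ on $\p X_j$, and $\mu_j$ is the degree of $\mu\colon\p X_j\to U(1)$.
\end{thm}

One path satisfying the hypothesis is $Q_t=tK$, where
\begin{equation}\label{eq:K}
K=\mu D\mu\inv-D=i\mu\inv\matr{0&\bar Z\mu\\ Z\mu&0}.
\end{equation}

\section{The model annulus}\label{sec:model}

Consider the annulus $[0,1]\times\R/2\pi\Z$ with positively oriented coordinates $(r,\varphi)$, the metric $dr^2+d\varphi^2$, and the operator
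\[
\mathbb D=-i(\sigma_1\p_r+\sigma_2\p_\varphi),\qquad\text{for which } Z=\p_r+i\p_\varphi .
\]

\begin{prop}\label{prop:model}
Let $N=1$, and let $B=1$ at $r=0$ and $B=-1$ at $r=1$.
If $\mu$ has degree $k$ on the circle $r=1$, then $\spf(\mathbb D+tK,B)\tin=k$.
\end{prop}

\begin{proof}
Write $\mu=e^{i(k\varphi+f)}$ with a smooth real function $f$. Then
\[
\mathbb D+tK=e^{itf}A_te^{-itf},\qquad A_t=-i\sigma_1\p_r+\sigma_2(-i\p_\varphi-tk).
\]
Multiplication by $e^{itf}$ preserves the boundary condition, so it is enough to find the spectrum of $(A_t,B)$.

On both circles, \eqref{eq:bc} reads $u^+=iu^-$; that is, $u$ is a multiple of $e_1=(i,1)$.
Put $e_2=(i,-1)$. Then $e_1\perp e_2$, and
\[
\sigma_2e_1=-e_1,\qquad \sigma_2e_2=e_2,\qquad -i\sigma_1e_1=-e_2,\qquad -i\sigma_1e_2=e_1 .
\]
The functions
\[
p_{l,\nu}=e^{i\nu\varphi}\cos(\pi lr)\,e_1\quad(l\geq0),\qquad
q_{l,\nu}=e^{i\nu\varphi}\sin(\pi lr)\,e_2\quad(l\geq1),\qquad \nu\in\Z,
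\]
satisfy the boundary condition and form an orthogonal basis of $L^2$.
For $l\geq1$, the operator $A_t$ acts on the span of $p_{l,\nu}$ and $q_{l,\nu}$ by the matrix
\[
\matr{tk-\nu&\pi l\\ \pi l&\nu-tk},
\]
whose eigenvalues have absolute value at least $\pi$.
The remaining eigenvalues come from $A_tp_{0,\nu}=(tk-\nu)p_{0,\nu}$.
They form the progression $tk+\Z$, so the spectral flow is $k$.
\end{proof}

\part{Proof of Theorem \ref{thm:main}}\label{part:2}

\section{Two analytic lemmas}\label{sec:lemmas}

Scalar products are linear in the first argument.
Integration by parts gives Green's formula: for $u,w\in H^1$,
\begin{equation}\label{eq:green}
\bra{Du,w}-\bra{u,Dw}=-i\int_{\p X}\bra{\rho(n)u,w}
=\int_{\p X}\bigl(\bra{u^-,in'w^+}-\bra{in'u^+,w^-}\bigr).
\end{equation}

The first lemma is needed already for Theorem \ref{thm:main} to make sense.
It is an instance of the classical Shapiro--Lopatinskii theory, and a reader who accepts that theory may skip the proof.
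To be self-contained, we derive it by the standard methods of reflection and difference quotients.
Another direct proof, for the Euclidean operator with $N=1$, is given in \cite{BFSV}.

\begin{lem}\label{lem:sa}
The operator $(D,B)$ is self-adjoint and has compact resolvent.
It is the closure of its restriction to smooth functions.
\end{lem}

\begin{proof}
By \eqref{eq:green}, $(D,B)$ is symmetric.
Let $u$ lie in the domain of the adjoint of the restriction, that is, $u\in L^2$ and
\begin{equation}\label{eq:weak}
\bra{u,Dw}=O(\norm w)\quad\text{for smooth $w$ satisfying \eqref{eq:bc}}.
\end{equation}
It suffices to prove that $u\in H^1$.
Indeed, $w^-$ is arbitrary on $\p X$, so \eqref{eq:green} then shows that $u$ satisfies \eqref{eq:bc}.
Hence the adjoint of the restriction is the symmetric operator $(D,B)$, which gives the claims about self-adjointness and closure.
The resolvent maps $L^2$ to $H^1$, so it is compact by the closed graph theorem and Rellich's theorem.

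Property \eqref{eq:weak} survives multiplication of $u$ by a smooth scalar function.
In view of interior elliptic regularity, we may therefore assume that $u$ is supported in a small half-disk at the boundary.
Along $\p X$, a suitable complex multiple of $Z$ has inward real part and tangent imaginary part.
So there are local coordinates $(r,y)$ in which $X=\{r\geq0\}$ and
\[
Z=a(\p_r+\tau\p_y),\qquad a\neq0,\qquad \tau(0,y)=i,\qquad |\tau-i|\leq\tfrac12 .
\]
Extend $\tau$ to a Lipschitz function on the full disk by $\tau(-r,y)=-\overline{\tau(r,y)}$.

Write \eqref{eq:bc} as $w^+=T(y)w^-$, where $T=(in')\inv B$ is invertible.
For a $\CC^N$-valued test function $\psi$ on the full disk, apply \eqref{eq:weak} to $w^+(r,y)=T(y)\psi(r,y)$, $w^-(r,y)=\psi(-r,y)$.
Dropping the terms without derivatives of $\psi$, we get
\[
\int\bra{f,(\p_r+\tau\p_y)\psi}\,dr\,dy=O(\norm\psi),
\]
where $\sqrt g\,dr\,dy$ is the area element and, for $r>0$,
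\[
f(r,y)=(\sqrt g\,\bar a\,T^*u^-)(r,y),\qquad f(-r,y)=-(\sqrt g\,a\,u^+)(r,y).
\]
Thus $h=(\p_r-i\p_y)f+\p_y(\kappa f)$ lies in $L^2(\R^2)$.
Here $\kappa$ is the function $\bar\tau+i$, cut off away from the support of $f$, so that $\kappa$ is Lipschitz and $|\kappa|\leq\frac12$.

Let $\delta$ be a difference quotient in $r$ or in $y$.
The Fourier multiplier of $\p_r-i\p_y$ has absolute value $|\xi|$, and those of $\p_y$ and $\delta$ are bounded by $|\xi|$.
Applying $\delta$ to the formula for $h$ and using Plancherel's theorem, we obtain
\[
\norm{\delta f}\leq\norm h+\norm{\delta(\kappa f)}\leq\norm h+\tfrac12\norm{\delta f}+\Lip(\kappa)\norm f .
\]
So the difference quotients of $f$ are bounded in $L^2$.
Hence $f\in H^1$, and $u\in H^1$.
\end{proof}

The second lemma is a special case of \cite[Theorem 7.16]{BLZ}; see also the appendix to \cite{P2}.
For the condition \eqref{eq:bc} it takes only a few lines.

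\begin{lem}\label{lem:cont}
Fix the metric.
If $B_s$ and the coefficients of $D_s$ are smooth in $(s,x)$, $s\in[0,1]$, then the path $(D_s,B_s)$ is continuous.
\end{lem}

\begin{proof}
Extend $T_s=(in'_s)\inv B_s$ to a smooth matrix function on $[0,1]\times X$.
The map $S_s(v^+,v^-)=(v^++T_sv^-,v^-)$ takes the fixed space $\mathcal V=\{v\in H^1\colon v^+|_{\p X}=0\}$ isomorphically onto the domain of $(D_s,B_s)$.
By Lemma \ref{lem:sa}, the operators $(D_s+i)S_s\colon\mathcal V\to L^2$ form a norm continuous family of bounded bijections.
Therefore the resolvent $S_s\bigl((D_s+i)S_s\bigr)\inv$ is norm continuous.
\end{proof}

\section{The spectral flow of a gauge transformation}\label{sec:F}

This section records formal consequences of homotopy invariance; compare \cite[Section 2]{GL}.

\begin{defi}
Let $A$ be self-adjoint with compact resolvent.
Let $\mu$ be a unitary operator such that $\mu\dom A=\dom A$ and $K=\mu A\mu\inv-A$ is bounded.
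We put
\[
F(A)=\spf(A+tK)\tin .
\]
\end{defi}

We omit $\mu$ from the notation, since below it is always multiplication by the given function or by its restriction.
For $A=(D,B)$ we write $F(D,B)$, and $K$ is given by \eqref{eq:K}.

\medskip\noindent
\textbf{(F1)} $F$ is additive under direct sums. It is invariant under unitary equivalences that intertwine the operators $\mu$.

\medskip\noindent
\textbf{(F2)} If $(A_s)$ is a continuous path and the corresponding $K_s$ are norm continuous, then $F(A_0)=F(A_1)$.

\medskip\noindent
\textbf{(F3)} $F(A+Q)=F(A)$ for every bounded self-adjoint $Q$.

\begin{proof}
(F1) is clear.
For (F2), the family $A_s+tK_s$ is continuous on the square $[0,1]^2$, so the spectral flow around its boundary is zero.
The sides $t=0$ and $t=1$ are the paths $A_s$ and $\mu A_s\mu\inv$, which have the same eigenvalues, so their contributions cancel.
The other two sides contribute $F(A_1)-F(A_0)$.
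For (F3), apply (F2) to $A_s=A+sQ$.
\end{proof}

The path in Theorem \ref{thm:main} is linearly homotopic to the segment joining its endpoints.
Together with (F3), this gives
\begin{equation}\label{eq:toF}
\spf(D+Q_t,B)\tin=F(D+Q_0,B)=F(D,B).
\end{equation}

\section{The identity boundary condition}\label{sec:vanish}

\begin{prop}\label{prop:vanish}
$F(D,I)=0$ for every Dirac type operator $D$.
\end{prop}

\begin{proof}
By (F3) we may delete the diagonal blocks of $D$, which have order zero, and then add $\sigma_3$.
After the deletion, $L=D+tK$ is a Dirac type operator anticommuting with $\sigma_3$.
If $in'u^+=u^-$ on $\p X$, then \eqref{eq:green} for $L$ and $w=\sigma_3u$ gives $2\Re\bra{Lu,\sigma_3u}=2\int_{\p X}|u^-|^2$.
Hence
\[
\Re\bra{(L+\sigma_3)u,\sigma_3u}\geq\norm u^2 .
\]
So zero is never an eigenvalue of $(D+\sigma_3+tK,I)$, and $F(D+\sigma_3,I)=0$.
\end{proof}

\section{Exchange of boundary conditions}\label{sec:exchange}

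Let $C\subset X$ be a closed collar of $\p X$.
It is a disjoint union of annuli $C_j\supset\p X_j$, and $\p C=\p X\sqcup Y$, where $Y$ lies in the interior of $X$.
Let $D_C$ be the restriction of $D$ to $C$, and let $B_C$ be equal to $B$ on $\p X$ and to $I$ on $Y$.

\begin{prop}\label{prop:exchange}
$F(D,B)=F(D_C,B_C)$.
\end{prop}

\begin{proof}
On $L^2(X)\oplus L^2(C)$ consider the two operators
\[
A=(D,B)\oplus(D_C,I),\qquad A'=(D,I)\oplus(D_C,B_C).
\]
Choose a smooth real function $\theta$ on $X$ which equals $\pi/2$ on $\p X$ and vanishes outside $C$ and near $Y$.
Put
\[
U(u,v)=(u\cos\theta+v\sin\theta,\ -u\sin\theta+v\cos\theta),
\]
where $v\sin\theta$ is extended by zero to $X$ and $u\sin\theta$ is restricted to $C$.
The operator $U$ is unitary, commutes with $\mu$, and maps $H^1(X)\oplus H^1(C)$ onto itself.

On $\p X$ it sends $(u,v)$ to $(v,-u)$, and on $Y$ it leaves $v$ unchanged.
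Hence $U\dom A=\dom A'$.
By the Leibniz rule,
\[
(U\inv A'U-A)(u,v)=\bigl(-i\rho(d\theta)v,\ i\rho(d\theta)u\bigr),
\]
which is a bounded self-adjoint operator.
So $F(A)=F(A')$ by (F1) and (F3), that is,
\[
F(D,B)+F(D_C,I)=F(D,I)+F(D_C,B_C).
\]
The two terms with the boundary condition $I$ vanish by Proposition \ref{prop:vanish}.
\end{proof}

\section{Deformation to the model}\label{sec:end}

Let $(D_j,B_j)$ be the part of $(D_C,B_C)$ on the annulus $C_j$.

\begin{prop}\label{prop:annulus}
$F(D_j,B_j)=b_j\mu_j$.
\end{prop}

\begin{proof}
Identify $C_j$ with $[0,1]\times\R/2\pi\Z$, preserving orientation, so that $\p X_j=\{r=1\}$.
Then $\varphi$ increases in the positive direction of $\p X_j$.
Write $Z=\alpha\p_r+\beta\p_\varphi$.
Positivity of the frame means that $\Im(\bar\alpha\beta)>0$; in particular, $\alpha\neq0$.

\medskip\noindent
\textbf{1.}
The negative and the positive spectral subspaces of $B$ form two orthogonal complex vector bundles over $\p X_j$.
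Complex bundles over a circle are trivial, so there is a smooth unitary matrix function $W(\varphi)$ with
\[
WBW\inv=B_-\oplus B_+,\qquad B_-<0,\quad B_+>0,
\]
where the block $B_-$ has size $b_j$.
Let $\omega^2\,dr\,d\varphi$, $\omega>0$, be the area element of $g$.
The map
\[
(u^+,u^-)\mapsto\omega\Bigl(\frac{\alpha}{|\alpha|}Wu^+,\ Wu^-\Bigr)
\]
is unitary from $L^2(C_j,g)$ onto the $L^2$ space of the flat metric $dr^2+d\varphi^2$, and it commutes with $\mu$.
It turns $(D_j,B_j)$ into a problem $(D',B')$ for the flat metric, with
\[
Z'=\frac{\bar\alpha}{|\alpha|}Z=a\p_r+c\,\p_\varphi,\qquad a=|\alpha|>0,\quad \Im c>0,
\]
and with $B'=|dr|_g\,WB_jW\inv$, because $n=\pm dr/|dr|_g$.
By (F1), $F(D_j,B_j)=F(D',B')$.

\medskip\noindent
\textbf{2.}
Let $J=I$ at $r=0$ and $J=(-I_{b_j})\oplus I_{N-b_j}$ at $r=1$.
Join $(D',B')$ to $(\mathbb D,J)$ by the segment
\[
\bigl((1-s)D'+s\mathbb D,\ (1-s)B'+sJ\bigr),\qquad s\in[0,1].
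\]
The conditions $a>0$, $\Im c>0$ are convex, so all these operators are of Dirac type.
The boundary matrices stay invertible, since corresponding blocks of $B'$ and $J$ are definite of the same sign.
The path is continuous by Lemma \ref{lem:cont}, and the matrix \eqref{eq:K} is affine in $s$.
So $F(D',B')=F(\mathbb D,J)$ by (F2).

The problem $(\mathbb D,J)$ is a direct sum of $N$ problems with scalar $u^\pm$.
Of these, $N-b_j$ have the identity boundary condition and contribute $0$ by Proposition \ref{prop:vanish}.
Each of the other $b_j$ contributes $\mu_j$ by Proposition \ref{prop:model}.
\end{proof}

By \eqref{eq:toF} and Propositions \ref{prop:exchange} and \ref{prop:annulus},
\[
\spf(D+Q_t,B)\tin=F(D,B)=F(D_C,B_C)=\sum_{j=1}^mF(D_j,B_j)=\sum_{j=1}^mb_j\mu_j .
\]
This proves Theorem \ref{thm:main}. \qed

\begin{rem}
Planarity of $X$ was not used.
The same argument proves the formula for operators \eqref{eq:D} on a compact oriented surface of any genus with nonempty boundary, a case also covered by \cite{P2}.
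\end{rem}

\end{document}
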